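\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{examples}{Examples}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Cone}{\mathbf{Cone}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\el}{{\textstyle\int}}
\newcommand{\Jant}{J^{\mathrm{ant}}}

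\title{The over-topos at a diagram of toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caramello and Osmond presented the classifier of homomorphisms into a given model by a site of generalized elements, built from cartesian subcanonical sites. We extend their theorem from one geometric morphism to any diagram of toposes indexed by a small loop-free category, with arbitrary transition functors and arbitrary sites of definition. The condition on the indexing category is optimal: if it has a non-trivial endomorphism, the construction fails, and presheaf toposes are not even closed under the corresponding power. Unrolling the diagram on three levels removes this obstruction and gives an explicit site for every weighted bilimit of Grothendieck toposes. We also correct the original description of the covering sieves. It is valid for all models exactly when the topology presenting the theory is closed under arbitrary intersections, and for one fixed regular theory no ordinal bounds the number of steps needed to generate the covers.
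\end{abstract}

\section*{Notation}

\begin{itemize}
\item Toposes are Grothendieck toposes. Sites are essentially small, and are not assumed to be cartesian or subcanonical. An arrow $f\to g$ of the category $\Geom[\cG,\cE]$ of geometric morphisms is a natural transformation $f^*\to g^*$.

\item For a site $(\cC,J)$ we write $\y$ for the Yoneda embedding, $\as$ for sheafification and $\ell=\as\y$. An element $e\in X(c)$ of a presheaf is also regarded as an arrow $\ell c\to \as X$. Given $x:\cG\to\Sh(\cC,J)$, an arrow $e:A\to B$ of sheaves and a generalized element $s$ of $x^*A$, we put $e\cdot s=x^*(e)\circ s$. We use the same notation for arrows of $\cC$ and maps of presheaves.

\item A statement about generalized elements with domain $G$ holds \emph{locally} if it holds after restriction along each member of an epimorphic family $(G_k\to G)_k$. A functor $\Phi:\cC\to\cG$ to a topos is \emph{flat} if:
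\begin{itemize}
\item[(F1)] locally, some $\Phi(c)$ has an element;
\item[(F2)] any $s\in\Phi(c)$ and $s'\in\Phi(c')$ are locally the images of one element $t\in \Phi(d)$ under arrows $d\to c$ and $d\to c'$;
\item[(F3)] if $\Phi(f)s=\Phi(g)s$ for parallel arrows $f,g$, then locally $s=\Phi(h)t$ with $fh=gh$.
\end{itemize}
By Diaconescu's theorem \cite[VII.7--10]{MM}, $F\mapsto F^*\ell$ is an equivalence from $\Geom[\cG,\Sh(\cC,J)]$ to the category of flat functors sending covering sieves to epimorphic families. It suffices to test the last condition on sieves generating $J$.

\item For a geometric theory $\bT$, we write $\bT[\cG]$ for its category of models in $\cG$, $(\cC_\bT,J_\bT)$ for its geometric syntactic site, and $f_M:\cE\to\Set[\bT]$ for the morphism classifying a model $M$ in $\cE$. References to \cite{CO} are to the version of April 12, 2021.
\end{itemize}

\section*{Introduction}

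Let $M$ be a model of a geometric theory $\bT$ in a topos $\cE$. The \emph{over-topos} at $M$ is the $\cE$-topos $u_M$ characterized by equivalences
\[ \Geom_\cE[g,u_M]\simeq \bT[\cG]/g^*M, \]
natural in $g:\cG\to\cE$. Starting from the syntactic site of $\bT$ and a cartesian subcanonical site for $\cE$, Caramello and Osmond \cite[Theorem 3.5]{CO} present it as the topos of sheaves on a category of generalized elements of $M$, with the \emph{antecedent topology}.

The pair formed by $g$ and a homomorphism $N\to g^*M$ is a lax cone over the one-arrow diagram $f_M:\cE\to\Set[\bT]$. We determine for which shapes of diagram the same construction works. A diagram $\bE$ will consist of toposes $\cE_i$, each with an arbitrary site of definition, and of arbitrary functors between them, which need not respect the sites. We form a category $\el\bE$ of finite compatible families of generalized elements. Our main theorem states that
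\[ \Geom[\cG,\Sh(\el\bE,\Jant)]\simeq\Cone(\cG,\bE) \]
whenever the indexing category is loop-free.

The existence of bilimits of toposes is classical (see \cite[B4.1]{El}); what is at stake here is their presentation by sites. Explicit sites were known for particular shapes. Deligne's oriented products \cite{Il}, the covanishing toposes of Abbes and Gros \cite{AG}, which are over-toposes, and their $\infty$-categorical versions \cite{BGH} are built from cartesian sites and cartesian functors between them. Bunge and Funk \cite{BF} construct the complete spread of a distribution from its category of elements on an arbitrary site, over any base topos. This anticipates the one-arrow case of our theorem for colimit-preserving functors. Bartoli and Caramello \cite{BC} treat pullbacks of relative presheaf toposes. For constant diagrams of presheaf toposes and set-based points, our theorem reduces to the equivalence $\Ind(A^I)\simeq\Ind(A)^I$ for finite loop-free $I$ \cite[I.8.8.5]{SGA4}, whose hypothesis Henry \cite{He} proved to be necessary. Our key lemma is a topos-valued form of the induction behind that equivalence. We know of no earlier presentation of this kind for general diagrams and arbitrary sites. We do not treat $\infty$-toposes.

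In section 1 we study the antecedent topology for a single arrow. The families given in \cite{CO} generate this topology, but they do not form a basis for it, contrary to what is stated there. We show that covers can require any ordinal number of steps (Theorem \ref{rank}), and we find exactly when the description of \cite{CO} is valid (Theorem \ref{twostep}).

In section 2 we introduce the site of a diagram and prove a refinement lemma for generalized elements of a cone.

In section 3 we prove the main theorem (Theorem \ref{main}) and show that its hypothesis is optimal (Theorem \ref{sharp}). The latter result strengthens the finitary case of Henry's: $\Ind(A)^I$ need not be finitely accessible at all.

In section 4 we remove all conditions on the shape, by enlarging the site. We obtain sites for all weighted bilimits (Theorem \ref{weighted}), including comma toposes, bipullbacks and over-toposes relative to a base.

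\section{The antecedent topology of a model}

In this section we fix toposes $\cE_0=\Sh(\cC_0,J_0)$ and $\cE_1=\Sh(\cC_1,J_1)$ and a functor $P:\cE_1\to\cE_0$. The case of a model is $P=f_M^*$.

\begin{definition}\label{ant}
The objects of the category $\el P$ are the triples $U=(d,c,a)$ with $d\in\cC_0$, $c\in\cC_1$ and $a:\ell d\to P\ell c$. An arrow $h:(d',c',a')\to(d,c,a)$ is a pair $(h_0:d'\to d,\ h_1:c'\to c)$ such that $a\circ\ell h_0=P(\ell h_1)\circ a'$. Let $\pi_i:\el P\to\cC_i$ be the projections. The \emph{antecedent sieves} on $U$ are the sieves
\[ \pi_i^{-1}(R)=\{h \mid h_i\in R\}\qquad (i=0,1,\ R\in J_i(\pi_iU)), \]
and the \emph{antecedent topology} $\Jant$ is the topology which they generate.
\end{definition}

For a set-based model $M$ of $\bT$, take $\cC_0$ to be the terminal category with the trivial topology, $\cC_1=\cC_\bT$ and $P=f_M^*$. We obtain the category $\el M$ of pairs $(\{\vec x.\phi\},\vec b)$ with $M\models\phi(\vec b)$. Its antecedent sieves are generated by the families of \cite[Definition 1.1]{CO}.

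Given a sieve $S$ on $U$, put $S^0=S$, take unions at limit ordinals, and let
\[ S^{\gamma+1}=\{h\mid h^*(S^\gamma)\text{ contains an antecedent sieve}\}. \]
Antecedent sieves include the maximal sieves and are stable under pullback. So the $S^\gamma$ form an increasing sequence of sieves, and $(h^*S)^\gamma=h^*(S^\gamma)$.

\begin{lemma}\label{closure}
A sieve $S$ on $U$ is $\Jant$-covering if and only if $1_U\in S^\gamma$ for some $\gamma$.
\end{lemma}

\begin{proof}
Sending $S$ to the eventual value of the sequence is a closure operation commuting with pullback. The sieves with maximal closure thus form a topology, which contains the antecedent sieves. Conversely, by induction on $\gamma$, the sieve $h^*S$ is covering for every $h\in S^\gamma$.
\end{proof}

We call the least such $\gamma$ the \emph{rank} of $S$.

\begin{theorem}\label{rank}
Let $\bT$ be the theory of a binary relation $\succ$ with the single axiom $(\top\vdash_x(\exists y)\,x\succ y)$. For every ordinal $\gamma$ there is a set-based model $M$, of cardinality $|\gamma|+\aleph_0$, such that $\el M$ has a covering sieve of rank greater than $\gamma$.
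\end{theorem}

\begin{proof}
Put $\delta=\omega\cdot(2+\gamma)$. Let $M$ be the set of ordinals $\le\delta$, with $a\succ b$ if $a>b$ or $a=b=0$. Write $U_a=(\{x.\top\},a)$, and let $S_a$ be the sieve of arrows into $U_a$ whose domain admits an arrow to $U_0$.

Each $S_a$ is covering, by induction on $a$. Indeed, $S_0$ is maximal. For $a>0$, the axiom gives a cover of $U_a$ by the objects $(\{x,y.\,x\succ y\},(a,b))$ with $b<a$. On such an object the pullback of $S_a$ coincides with the pullback of $S_b$ along the second projection, so it is covering.

We now bound the rank of $S=S_\delta$ from below. For $1\le\beta\le2+\gamma$, let $M_\beta$ be the substructure of $M$ on the ordinals $\ge\omega\cdot\beta$. Call $(\{\vec x.\phi\},\vec b)$ \emph{$\beta$-high} if $\vec b$ lies in $M_\beta$ and $M_\beta\models\phi(\vec b)$. For $1\le\beta<2+\gamma$, let $N_\beta$ be the strict linear order obtained by adding an infinite descending chain below $M_{\beta+1}$. It is a model of $\bT$, with the following property.
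\begin{itemize}
\item[$(*)$] If $\chi$ is geometric, $\vec b$ lies in $M_{\beta+1}$ and $N_\beta\models\chi(\vec n,\vec b)$, then $M_\beta\models\chi(\vec b',\vec b)$ for some $\vec b'$.
\end{itemize}
Indeed, $\chi(\vec n,\vec b)$ holds in a finite substructure of $N_\beta$. This substructure maps homomorphically to $M_\beta$: we fix its elements in $M_{\beta+1}$, and embed the others in the interval $[\omega\cdot\beta,\omega\cdot\beta+\omega)$.

Let $V=(\{\vec x.\phi\},\vec b)$ be $(\beta+1)$-high, so that $N_\beta\models\phi(\vec b)$. We draw two consequences.

First, every antecedent sieve on $V$ contains an arrow with $\beta$-high domain. For if $R$ covers $\{\vec x.\phi\}$, then, $N_\beta$ being a model, there are $[\theta]:\{\vec y.\psi\}\to\{\vec x.\phi\}$ in $R$ and $\vec n$ with $N_\beta\models\psi(\vec n)\wedge\theta(\vec n,\vec b)$. We apply $(*)$ to $\psi\wedge\theta$.

Secondly, $V$ has no arrow to $U_0$. For if $[\theta]:\{\vec x.\phi\}\to\{x.\top\}$ is an arrow of $\cC_\bT$, then $N_\beta\models\theta(\vec b,n)$ for some $n$. By $(*)$ we get $M\models\theta(\vec b,b')$ for some $b'\neq0$, and $\theta$ is functional in $M$.

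It follows by induction on $\eta\le\gamma$ that no arrow with $(2+\eta)$-high domain lies in $S^\eta$. The second consequence gives the case $\eta=0$, and the first gives the successor step. At limits we use that a $\beta$-high object is $\beta'$-high for $1\le\beta'\le\beta$. Since $U_\delta$ is $(2+\gamma)$-high, its identity is not in $S^\gamma$.
\end{proof}

\begin{remarks}
(a) Taking $\gamma=1$ gives a covering sieve which contains no antecedent family. So these families do not form a basis, contrary to \cite[Lemma 1.2]{CO}.

(b) If $\el P$ has at most $\kappa\ge\aleph_0$ arrows, all ranks are less than $\kappa^+$. This bound is optimal, since the proof above applies unchanged to the coherent syntactic site of $\bT$, which is countable.

(c) The antecedent topology need not be subcanonical, contrary to \cite[Theorem 1.6(v)]{CO}. Take the propositional theory $(\top\vdash p\vee q)$ and the model in which only $p$ holds. Then $\{[\,].p\}\to\{[\,].\top\}$ gives a non-invertible covering monomorphism in $\el M$.
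\end{remarks}

We next consider the description of the covers over a general topos. For $U=(d,c,a)$ and $w:d'\to d$, put $U|_w=(d',c,a\circ\ell w)$ and $\tilde w=(w,1):U|_w\to U$. The sieve $\pi_0^{-1}(R)$ is generated by the $\tilde w$ with $w\in R$. Hence the sieves containing one of this form constitute a topology, the Giraud topology of the fibration $\pi_0$. Let $\overline S$ be the closure of a sieve $S$ for that topology.

\begin{definition}
A sieve $S$ on $(d,c,a)$ is \emph{two-step} if $\pi_1^{-1}(R)\subseteq\overline S$ for some $R\in J_1(c)$.
\end{definition}

Suppose that $J_0$ is subcanonical and that $R$ is generated by arrows $v_k:c_k\to c$. An arrow $h$ into $(d,c,a)$ with $h_1=v_k$ is then a generalized element of $P\ell c_k\times_{P\ell c}\ell d$ with domain in $\cC_0$. The condition $\pi_1^{-1}(R)\subseteq\overline S$ says that, for each $k$, those which lie in $S$ form an epimorphic family. So the two-step sieves are those containing a family as in \cite[Definition 3.2]{CO}. Two-step sieves are covering and antecedent sieves are two-step, so those families generate $\Jant$.

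\begin{theorem}\label{twostep}
For a site $(\cC_1,J_1)$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Each $J_1(c)$ is closed under arbitrary intersections.
\item[(ii)] For every site $(\cC_0,J_0)$ and every functor $P$, all $\Jant$-covering sieves are two-step.
\item[(iii)] The same holds whenever $(\cC_0,J_0)$ is cartesian and subcanonical and $P$ is an inverse image functor.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $R_c$ be the least covering sieve on $c$, and put $m(U)=\pi_1^{-1}(R_{\pi_1U})$. Then $S$ is two-step if and only if $m(U)\subseteq\overline S$. We show that such sieves form a topology. They are stable under pullback, since $m(V)\subseteq g^*m(U)$ for $g:V\to U$.

For transitivity, let $S$ be two-step, and let $T$ be a sieve on $U$ such that $g^*T$ is two-step for all $g\in S$. Take $h:V=(d',c',a')\to U=(d,c,a)$ in $m(U)$. The composites $vv'$, with $v:c''\to c$ in $R_c$ and $v'\in R_{c''}$, form a covering sieve, so $h_1=vv'$ for such a pair. Put $V'=(d',c'',P(\ell v')\circ a')$ and $h'=(h_0,v):V'\to U$. Then $h'\in m(U)\subseteq\overline S$, so there is $R\in J_0(d')$ with $h'\tilde w\in S$ for all $w\in R$. For these $w$ we have
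\[ h\tilde w=(h'\tilde w)\circ(1,v'),\qquad (1,v')\in m(V'|_w)\subseteq(h'\tilde w)^*\overline T. \]
Thus $h\tilde w\in\overline T$ for all $w\in R$, whence $h\in\overline T$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $(R_k)_{k\in A}$ be a non-empty family in $J_1(c)$. Take $\cE_0=\cE_1^A$, and let $P$ be the diagonal functor, which is an inverse image. Write $X[k]$ for the family equal to $X$ at $k$ and to $0$ elsewhere. Let $\cC_0\subseteq\cE_0$ be a small full subcategory, closed under finite limits, containing $P\ell c$ and all the $(\ell c')[k]$. We equip it with the topology of epimorphic families.

Let $S$ be the sieve on $U=(P\ell c,c,1)$ of those $h:(d',c',a')\to U$ such that, for some $k$, the object $d'$ vanishes outside $k$ and $h_1\in R_k$. It is covering: we first cover $P\ell c$ by the $(\ell c)[k]$, and then use $R_k$ on the $k$-th piece. So $\pi_1^{-1}(R)\subseteq\overline S$ for some $R\in J_1(c)$.

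Let $v:c'\to c$ be in $R$, with $\ell c'\not\cong0$, and let $k\in A$. Consider the arrow $h:((\ell c')[k],c',\iota)\to U$ with $h_1=v$, where $\iota$ is the inclusion. As $h\in\overline S$, we have $h\tilde w\in S$ for some $w$ with non-initial domain. That domain is non-zero at $k$, so $v\in R_k$. Therefore every arrow of $R$ either lies in $\bigcap_kR_k$ or has a domain covered by the empty sieve. By transitivity, $\bigcap_kR_k$ is covering.
\end{proof}

\section{An interlude on cones}

\begin{definition}
A \emph{diagram} $\bE$ on a small category $I$ is a pseudofunctor on $I^{\mathrm{op}}$ assigning to each object $i$ a topos $\cE_i=\Sh(\cC_i,J_i)$, and to each arrow $\alpha:i\to j$ an arbitrary functor $\alpha^*:\cE_j\to\cE_i$. We omit the coherence isomorphisms.

A \emph{cone} $x$ with vertex a topos $\cG$ consists of geometric morphisms $x_i:\cG\to\cE_i$ and natural transformations $\theta_\alpha:x_j^*\to x_i^*\alpha^*$, such that $\theta_{1}=1$ and $\theta_{\beta\alpha}=\theta_\alpha\beta^*\circ\theta_\beta$. A morphism of cones is a family of transformations $x_i^*\to x_i'^*$ commuting with the $\theta_\alpha$. We obtain a category $\Cone(\cG,\bE)$.
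\end{definition}

We call $I$ \emph{loop-free} if no non-empty path of non-identity arrows returns to its starting point. Equivalently, $I$ is skeletal and all its endomorphisms are identities.

A \emph{system of supports} is a directed set $\cK$ of subcategories of $I$, not necessarily full, whose union is $I$. In a loop-free category, finitely many arrows generate a finite subcategory, so the finite subcategories form such a system. If $I$ is finite we may also take $\cK=\{I\}$. We fix a system $\cK$ from now on.

\begin{definition}\label{site}
An object $U$ of the category $\el\bE$ consists of a \emph{support} $K_U\in\cK$, objects $U_i\in\cC_i$ for $i\in K_U$, and generalized elements
\[ u_\alpha:\ell U_i\to\alpha^*\ell U_j\qquad(\alpha:i\to j\text{ in }K_U), \]
such that $u_1=1$ and $u_{\beta\alpha}=\alpha^*(u_\beta)\circ u_\alpha$. Arrows $h:V\to U$ exist only when $K_V\supseteq K_U$. They are the families of arrows $h_i:V_i\to U_i$ of $\cC_i$, for $i\in K_U$, such that
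\[ u_\alpha\circ\ell h_i=\alpha^*(\ell h_j)\circ v_\alpha\qquad(\alpha:i\to j\text{ in }K_U). \]
The \emph{antecedent topology} $\Jant$ is generated by the following sieves on the objects $U$:
\begin{enumerate}
\item[(A)] $\{h\mid h_i\in R\}$, for $i\in K_U$ and $R\in J_i(U_i)$;
\item[(B)] $\{h:V\to U\mid K_V\supseteq K\}$, for $K\in\cK$.
\end{enumerate}
The \emph{over-topos at $\bE$} is $\cL=\Sh(\el\bE,\Jant)$.
\end{definition}

For $I=\{0\to1\}$ and $\cK=\{I\}$ this is Definition \ref{ant}. Lemma \ref{closure} holds in general, with the same proof, for the sieves (A) and (B).

Given a presheaf $X$ on $\cC_i$, define a presheaf $X^{\langle i\rangle}$ on $\el\bE$ by $X^{\langle i\rangle}(U)=X(U_i)$ if $i\in K_U$, and $X^{\langle i\rangle}(U)=\emptyset$ otherwise.

\begin{proposition}\label{taut}
There is a cone $\xi=(\xi_i,\tau_\alpha)$ with vertex $\cL$ such that $\xi_i^*\as X\cong\as(X^{\langle i\rangle})$, and such that $\tau_\alpha$ is induced, for $Y\in\cE_j$, by the maps
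\[ Y(U_j)\to(\alpha^*Y)(U_i),\qquad e\mapsto\alpha^*(e)\circ u_\alpha\qquad(\alpha\in K_U). \]
\end{proposition}

\begin{proof}
The functor $X\mapsto X^{\langle i\rangle}$ preserves colimits and pullbacks, and $1^{\langle i\rangle}\to1$ is dense by (B). If $R\in J_i(c)$, the pullback of $R^{\langle i\rangle}\to(\y c)^{\langle i\rangle}$ along an element $v:U_i\to c$ is the sieve (A) attached to $v^*R$. So $X\mapsto\as(X^{\langle i\rangle})$ is cartesian, preserves colimits and inverts covering sieves. It therefore defines $\xi_i$.

The displayed maps are natural in $Y$, and they are natural in $U$ by the definition of the arrows of $\el\bE$. They are defined on a subpresheaf of $Y^{\langle j\rangle}$ which is dense by (B), so they induce $\tau_\alpha$. The equations for a cone follow from those for the $u_\alpha$, on the objects whose support contains the arrows involved.
\end{proof}

Suppose now that the members of $\cK$ are finite. For a cone $x$ with vertex $\cG$ and an object $U$, consider the following finite limit in $\cG$:
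\[ \Phi_x(U)=\Big\{(s_i)\in\prod_{i\in K_U}x_i^*\ell U_i\ \Big|\ u_\alpha\cdot s_i=\theta_\alpha(s_j)\text{ for all }\alpha:i\to j\text{ in }K_U\Big\}. \]
An arrow $h:V\to U$ acts by $t\mapsto(h_i\cdot t_i)_i$. This defines a functor $\Phi_x:\el\bE\to\cG$. It depends functorially on $x$, and its formation commutes with inverse images.

\begin{lemma}\label{repr}
There is a natural isomorphism $\ell U\cong\Phi_\xi(U)$.
\end{lemma}

\begin{proof}
On the objects $V$ with $K_V\supseteq K_U$, the presheaf $\y U$ is the subpresheaf of $\prod_i(\y U_i)^{\langle i\rangle}$ defined by the equations $u_\alpha\circ\ell h_i=\tau_\alpha(\ell h_j)$. By (B), sheafification depends only on the values at these objects, and it preserves finite limits.
\end{proof}

The next lemma is the only place where loops must be excluded. All the generalized elements in its statement have a common domain.

\begin{lemma}\label{refine}
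Let $I$ be loop-free, $x$ a cone and $K\in\cK$. Suppose given:
\begin{itemize}
\item objects $U^1,\dots,U^n$ $(n\ge0)$ with supports contained in $K$, and elements $s^m\in\Phi_x(U^m)$;
\item for each $i\in K$, a presheaf $X_i$ on $\cC_i$ and an element $r_i\in x_i^*\as X_i$;
\item for $i\in K_{U^m}$, a map $p^m_i:X_i\to\y U^m_i$ such that $p_i^m\cdot r_i=s_i^m$.
\end{itemize}
Then locally there are an object $V$ with support $K$, an element $t\in\Phi_x(V)$ and elements $e_i\in X_i(V_i)$, such that $e_i\cdot t_i=r_i$ and the $h^m_i=p^m_i(e_i)$ form arrows $h^m:V\to U^m$. In particular $\Phi_x(h^m)t=s^m$.
\end{lemma}

\begin{proof}
List the objects of $K$ so that the target of each non-identity arrow comes before its source. Suppose that $V_j$, $t_j$, $e_j$ and the $v_\beta$ with source $j$ have been constructed for all $j$ before $i$, and satisfy all the required equations among them.

Let $\alpha:i\to j$ range over the non-identity arrows of $K$ with source $i$. Let $Z$ be the subpresheaf of $X_i\times\prod_\alpha\alpha^*\ell V_j$ formed by the families $(e,(v_\alpha))$ such that
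\begin{align*}
\alpha^*(v_\beta)\circ v_\alpha&=v_{\beta\alpha}&&\text{for all non-identity }\beta:j\to k\text{ in }K,\\
u^m_\alpha\circ\ell(p^m_ie)&=\alpha^*(\ell h^m_j)\circ v_\alpha&&\text{whenever }\alpha\in K_{U^m}.
\end{align*}
Note that $\beta\alpha$ is not an identity. The presheaf $Z$ is a finite limit, which is preserved by $x_i^*\as$. The family $z=(r_i,(\theta_\alpha t_j)_\alpha)$ belongs to $x_i^*\as Z$, because the naturality of $\theta_\alpha$ gives
\begin{gather*}
\alpha^*(v_\beta)\cdot\theta_\alpha(t_j)=\theta_\alpha(v_\beta\cdot t_j)=\theta_\alpha(\theta_\beta t_k)=\theta_{\beta\alpha}(t_k),\\
u^m_\alpha\cdot s^m_i=\theta_\alpha(s^m_j)=\theta_\alpha(h^m_j\cdot t_j)=\alpha^*(\ell h^m_j)\cdot\theta_\alpha(t_j).
\end{gather*}
Now $Z$ is a colimit of representables. So locally there are $V_i\in\cC_i$, an element $t_i\in x_i^*\ell V_i$ and $(e_i,(v_\alpha))\in Z(V_i)$ with $z=(e_i,(v_\alpha))\cdot t_i$. This says that $e_i\cdot t_i=r_i$ and $v_\alpha\cdot t_i=\theta_\alpha(t_j)$, which completes the step. There are finitely many steps, and epimorphic families compose.
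\end{proof}

\section{The over-topos at a loop-free diagram}

\begin{theorem}\label{main}
Let $\bE$ be a diagram on a small loop-free category $I$, with arbitrary sites and transition functors, and let $\cK$ be a system of finite supports. For every topos $\cG$, composition with $\xi$ is an equivalence
\[ \Geom[\cG,\Sh(\el\bE,\Jant)]\simeq\Cone(\cG,\bE). \]
A quasi-inverse sends a cone $x$ to the morphism corresponding to $\Phi_x$.
\end{theorem}

\begin{proof}
Fix a cone $x$. In each use of Lemma \ref{refine}, $K$ is a member of $\cK$ containing all the data in question. Unless we say otherwise, $X_i$ is the product of those $\y U^m_i$ which are defined, and $r_i=(s^m_i)_m$.

\emph{The functor $\Phi_x$ is flat.} The cases $n=0$ and $n=2$ of the lemma give (F1) and (F2). For (F3), let $f,g:U\to U'$ agree at $s\in\Phi_x(U)$. Apply the lemma to $s$, taking for $X_i$ the equalizer of $\y f_i$ and $\y g_i$ when $i\in K_{U'}$. Then $s_i\in x_i^*\as X_i$, and the resulting arrow $h$ satisfies $fh=gh$.

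\emph{It sends covers to epimorphic families.} For the sieves (B) this is the case $n=1$. For a sieve (A) given by $R\in J_i(U_i)$, take $n=1$ and $X_i=R$, which is allowed since $\as R=\ell U_i$.

We thus obtain $F_x:\cG\to\cL$ with $F_x^*\ell\cong\Phi_x$, functorially in $x$.

\emph{The cone $\xi F_x$ is isomorphic to $x$.} For a presheaf $X$ on $\cC_i$, the object $F_x^*\xi_i^*\as X$ is the colimit of the $\Phi_x(U)$ over the elements $e\in X^{\langle i\rangle}(U)$. Write $[e,s]$ for the image of $s\in\Phi_x(U)$ in this colimit. The formula $[e,s]\mapsto e\cdot s_i$ defines a map
\[ \rho_i:F_x^*\xi_i^*\as X\to x_i^*\as X, \]
natural in $X$ and in $x$. It is an epimorphism, by the lemma with $n=0$ and $X_i=X$.

To see that it is a monomorphism, take two elements with the same image. Locally they have the form $[e,s]$ and $[e',s']$, with $s\in\Phi_x(U)$, $s'\in\Phi_x(U')$ and $e\cdot s_i=e'\cdot s'_i$. Apply the lemma to $s$ and $s'$, with $X_i=\y U_i\times_X\y U'_i$ and $r_i=(s_i,s_i')$. Locally we obtain $t$, $h$ and $h'$ with $eh_i=e'h'_i$. Hence
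\[ [e,s]=[eh_i,t]=[e'h'_i,t]=[e',s']. \]

Finally, let $\alpha:i\to j$ and $Y\in\cE_j$. By (B), the elements of $F_x^*\xi_j^*Y$ are locally of the form $[e,s]$ with $e\in Y(U_j)$ and $\alpha\in K_U$. For these,
\[ \rho_i[\tau_\alpha e,s]=\alpha^*(e)\cdot(u_\alpha\cdot s_i)=\alpha^*(e)\cdot\theta_\alpha(s_j)=\theta_\alpha(e\cdot s_j)=\theta_\alpha(\rho_j[e,s]). \]
So $\rho$ is an isomorphism of cones.

\emph{The other composite.} For $F:\cG\to\cL$, Lemma \ref{repr} gives $\Phi_{\xi F}\cong F^*\Phi_\xi\cong F^*\ell$, naturally in $F$. Hence $F_{\xi F}\cong F$.
\end{proof}

\begin{corollary}\label{over}
In the setting of Definition \ref{ant}, consider $\xi_0:\Sh(\el P,\Jant)\to\cE_0$. For every $g:\cG\to\cE_0$, the category $\Geom_{\cE_0}[g,\xi_0]$ is equivalent to the category of pairs $(N:\cG\to\cE_1,\ N^*\to g^*P)$. In particular, for a $\bT$-model $M$ in $\cE_0$ and $P=f_M^*$,
\[ \Geom_{\cE_0}[g,\xi_0]\simeq\bT[\cG]/g^*M, \]
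whatever sites are chosen for $\cE_0$ and $\Set[\bT]$.
\end{corollary}

\begin{proof}
Take $I=\{0\to1\}$ and $\cK=\{I\}$, and pass to the fibres over $g\in\Geom[\cG,\cE_0]$.
\end{proof}

\begin{remarks}
(a) Corollary \ref{over} contains \cite[Theorem 3.5]{CO}, which is therefore unaffected by section 1 once its covering families are read as generators.

(b) Total connectedness also extends. Suppose that the $\alpha^*$ are inverse images and that $I$ has an initial object $0$, with arrows $\alpha_i:0\to i$. Each $g:\cG\to\cE_0$ gives a cone $(g^*\alpha_i^*)_i$ whose transformations are identities. Morphisms from $x$ to this cone correspond to transformations $m:x_0^*\to g^*$, through $m_i=m\alpha_i^*\circ\theta_{\alpha_i}$. So $\xi_0$ has a terminal section, that is, it is totally connected \cite[C3.6.16]{El}.

(c) Supports must be finite. If $I$ is infinite and discrete and $\cE_i=\Set/2$, presented by a discrete category, then $\cK=\{I\}$ yields the discrete space $2^I$ instead of the Cantor space.
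\end{remarks}

Theorem \ref{rank} rules out a bounded syntactic description of the covers. They cannot be detected by set-based homomorphisms either.

\begin{proposition}
There are a regular theory and a countable model of it whose over-topos does not have enough points.
\end{proposition}

\begin{proof}
Take unary predicates $Q_\gamma$ for $\gamma<\omega_1$, with the axioms $(\top\vdash(\exists x)Q_\gamma(x))$. Let $M=\mathbb N$, with every predicate true everywhere. Let $O$ be the union of the images in $1$ of the sheaves
\[ \ell\big(\{x,y.\,Q_\gamma(x)\wedge Q_\delta(y)\},(n,n)\big)\qquad(\gamma\ne\delta,\ n\in\mathbb N). \]
By Theorem \ref{main}, $O$ holds at a homomorphism $N\to M$ when, locally, it identifies an element of some $Q_\gamma$ with an element of some $Q_\delta$, $\delta\neq\gamma$. By counting, this is true of every set-based homomorphism.

Now take double-negation sheaves on the poset of finite partial injections from $\omega_1$ to $\mathbb N$. This non-degenerate topos contains a monomorphism between the constant sheaves $\omega_1$ and $\mathbb N$. Setting $Q_\gamma=\{\gamma\}$ makes it a homomorphism to $M$, at which $O$ is false. So $O$ is a proper subterminal object containing every point.
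\end{proof}

We now show that the hypothesis of Theorem \ref{main} is optimal. A category whose endomorphisms are all identities is equivalent to a loop-free one, so only the following case remains. The category $\cC$ in the proof is that of \cite{He}, with the rationals in place of an ordinal.

\begin{theorem}\label{sharp}
Suppose that $I$ has a non-identity endomorphism. There is a small category $\cC$ such that, for the constant diagram $\bE$ with value the presheaf topos on $\cC$, presented by the trivial topology:
\begin{enumerate}
\item[(i)] for any system of supports, some cone with vertex $\Set$ is not induced by a point of $\Sh(\el\bE,\Jant)$;
\item[(ii)] the category $\Cone(\Set,\bE)=[I^{\mathrm{op}},\Ind(\cC^{\mathrm{op}})]$ is not finitely accessible, so no presheaf topos classifies the cones over $\bE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon:i\to i$ be a non-identity endomorphism. The objects of $\cC$ are the pairs $(j,q)$ with $j\in I$ and $q\in\mathbb Q$. Apart from identities, its arrows $(j,q)\to(k,q')$ are the arrows $j\to k$ of $I$, and they exist only for $q>q'$. All endomorphisms of $\cC$ are identities.

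For a flat functor $X:\cC\to\Set$, say that the elements of $X(j,q)$ have \emph{level} $q$. Define functors $E_j$ by $E_j(k,q)=I(j,k)$. They are flat, since $1_j\in E_j(j,q)$ has a unique arrow to each element of lower level. Precomposition makes them a cone $E$, in which $\theta_\varepsilon\neq1$.

(i) If $\varepsilon\in K_U$, then $u_\varepsilon$ is an endomorphism in $\cC$, hence an identity. So $\tau_\varepsilon=1$, and $E$ is not induced from $\xi$.

(ii) For a flat functor $X$ and $r\in\mathbb Q$, the subfunctor $X_{<r}$ of elements of level less than $r$ is flat. Indeed, a finite diagram of such elements admits a cone with vertex some $z\in X(j,q)$. If $q\ge r$, we replace $z$ by its image under $1_j:(j,q)\to(j,q')$, where $q'<r$ exceeds all the levels in the diagram.

Let $x$ be a finitely presentable object of $\Cone(\Set,\bE)$, viewed as a diagram of flat functors. We claim that $x_i$ has an element of greatest level. If not, let $r_0\in\mathbb R\cup\{\infty\}$ be the supremum of its levels. For rational $r<r_0$, put
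\[ x^r_j=\begin{cases}(x_j)_{<r}&\text{if all levels of }x_j\text{ are less than }r_0,\\ x_j&\text{otherwise.}\end{cases} \]
The maps $\theta_\alpha$ preserve levels, so $x^r$ is a subcone of $x$. It is proper at $i$, and $x$ is the directed union of the $x^r$. This contradicts finite presentability.

In the category of elements of $x_i$, an element of greatest level receives only its identity arrow. That category is cofiltered, so the element is initial. Thus $x_i$ is representable, and its only endomorphism is the identity. Hence $\theta_\varepsilon=1$ in every finitely presentable cone, and so in every filtered colimit of such cones. The cone $E$ is therefore not such a colimit. On the other hand, the points of a presheaf topos form a finitely accessible category.
\end{proof}

\begin{corollary}
For a finite category $I$, the cones over every diagram of presheaf toposes on $I$ are classified by a presheaf topos if and only if all endomorphisms of $I$ are identities.
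\end{corollary}

\begin{proof}
Necessity is Theorem \ref{sharp}. For sufficiency, replace $I$ by a skeleton and apply Theorem \ref{main} with $\cK=\{I\}$ and trivial topologies $J_i$. All the sieves (A) and (B) are then maximal.
\end{proof}

\section{Bilimits as over-toposes}

\begin{definition}
A \emph{system of constraints} on $\bE$ consists of a set $\Sigma$ of arrows $\alpha$ of $I$ such that $\alpha^*$ preserves colimits, and a set $\Lambda$ of triples $(\alpha,\beta,\mu)$ with $\alpha,\beta:i\to j$ and $\mu:\alpha^*\to\beta^*$. A cone is \emph{admissible} if $\theta_\alpha$ is invertible for all $\alpha\in\Sigma$, and $x_i^*\mu\circ\theta_\alpha=\theta_\beta$ for all $(\alpha,\beta,\mu)\in\Lambda$.

We denote by $J^{\Sigma,\Lambda}$ the topology on $\el\bE$ generated by $\Jant$ and the following sieves of arrows $h:V\to U$, where the arrows $\alpha,\beta:i\to j$ lie in $K_U$.
\begin{enumerate}
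\item[(C)] For $\alpha\in\Sigma$, $c\in\cC_j$ and $b:\ell U_i\to\alpha^*\ell c$: the $h$ such that $b\circ\ell h_i=\alpha^*(\ell w)\circ v_\alpha$ for some $w:V_j\to c$.
\item[(D)] For $\alpha\in\Sigma$ and $w,w':U_j\to c$ with $\alpha^*(\ell w)\circ u_\alpha=\alpha^*(\ell w')\circ u_\alpha$: the $h$ such that $wh_j=w'h_j$.
\item[(E)] For $(\alpha,\beta,\mu)\in\Lambda$: the $h$ such that $\mu_{\ell U_j}\circ u_\alpha\circ\ell h_i=u_\beta\circ\ell h_i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{constr}
Under the hypotheses of Theorem \ref{main}, the topos $\Sh(\el\bE,J^{\Sigma,\Lambda})$ classifies the admissible cones.
\end{proposition}

\begin{proof}
Let $F:\cG\to\cL$ classify the cone $x$. We must show that $x$ is admissible if and only if $F^*\as$ inverts the sieves (C), (D) and (E). Admissibility can be tested on the objects $\ell c$, since every sheaf is a colimit of these and $\alpha^*$ preserves colimits for $\alpha\in\Sigma$. Also, $F^*\as$ inverts a monomorphism of presheaves if and only if it inverts all its pullbacks to representables.

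The component of $\theta_\alpha$ at $\ell c$ is the image under $F^*\as$ of the map
\[ \varphi_\alpha:\cC_j(U_j,c)\to(\alpha^*\ell c)(U_i),\qquad w\mapsto\alpha^*(\ell w)\circ u_\alpha, \]
between presheaves which we take to be empty when $\alpha\notin K_U$. It is invertible if and only if $F^*\as$ inverts the inclusion of the image of $\varphi_\alpha$ and the diagonal of its kernel pair. The pullbacks of these to representables are the sieves (C) and (D) respectively.

Similarly, $x_i^*\mu\circ\theta_\alpha=\theta_\beta$ holds at $\ell c$ if and only if $F^*\as$ inverts the equalizer of $\mu\varphi_\alpha$ and $\varphi_\beta$, taken on the objects whose support contains $\alpha$ and $\beta$. By naturality of $\mu$, the pullback of this equalizer along $w:U_j\to c$ contains the sieve (E) on $U$. It equals that sieve when $w$ is the identity.
\end{proof}

\begin{examples}
In both examples $\cK=\{I\}$, $\Lambda=\emptyset$, and the sites are arbitrary.

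(a) Given $f:\cE_0\to\cE_2$ and $g:\cE_1\to\cE_2$, take $I=\{0\to2\leftarrow1\}$. An object of the site is a triple $(c_0,c_1,c_2)$ with generalized elements $\ell c_0\to f^*\ell c_2$ and $\ell c_1\to g^*\ell c_2$. For $\Sigma=\{0\to2\}$ we obtain the comma topos, which classifies the $2$-cells $fx_0\to gx_1$. If $\Sigma$ contains both arrows, we obtain the bipullback.

(b) Given $f:\cE_0\to\cE_1$ and $p:\cE_1\to\cE_2$, take $I=\{0\to1\to2\}$ and $\Sigma=\{1\to2,\ 0\to2\}$. An admissible cone amounts to a $2$-cell $x_1\to fx_0$ which $p$ inverts. We thus obtain a site for the over-topos relative to the base $\cE_2$, a construction mentioned in \cite[section 4]{CO}.
\end{examples}

Now let $I$ be any small category. Following the construction in \cite{He}, let $I^\sharp$ have as objects the pairs $(i,n)$ with $n\in\{0,1,2\}$. Apart from identities, its arrows $(i,n)\to(j,m)$ are the arrows $i\to j$ of $I$, and they exist only for $n>m$. This category is loop-free, and it is finite if $I$ is.

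Let $\bE^\sharp$ be the restriction of $\bE$ along the projection $I^\sharp\to I$, with the same sites and any system of finite supports. Let $\Sigma^\sharp$ consist of the arrows lying over an identity or over a member of $\Sigma$. Let $\Lambda^\sharp$ consist of the lifts of the members of $\Lambda$ to pairs of arrows $(i,1)\to(j,0)$.

\begin{theorem}\label{all}
For every diagram $\bE$ on a small category and every system of constraints $(\Sigma,\Lambda)$, the admissible cones over $\bE$ are classified by $\Sh(\el\bE^\sharp,J^{\Sigma^\sharp,\Lambda^\sharp})$.
\end{theorem}

\begin{proof}
By Proposition \ref{constr}, it suffices to show that restriction along $I^\sharp\to I$ is an equivalence on admissible cones. It is full and faithful, since the components of a morphism between restricted cones do not depend on $n$.

Let $x$ be an admissible cone over $\bE^\sharp$, and write $\theta_\alpha^{nm}$ for its transformation at the lift $(i,n)\to(j,m)$ of $\alpha$. The $\theta_1^{nm}$ are invertible and compatible with composition. Up to isomorphism, we may therefore assume that $x_{(i,n)}$ does not depend on $n$ and that the $\theta^{nm}_1$ are identities. For composable $\alpha$ and $\beta$ we have
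\[ \theta^{20}_{\beta\alpha}=\theta^{21}_\alpha\beta^*\circ\theta^{10}_\beta. \]
Taking $\alpha=1$, and then $\beta=1$, shows that $\theta^{10}=\theta^{20}=\theta^{21}$. The same equation then says that this common family is a cone over $\bE$, and it is admissible.
\end{proof}

Finally, let $\mathcal A$ be a small $2$-category, $W:\mathcal A\to\mathbf{Cat}$ a $2$-functor, and $D$ a pseudofunctor from $\mathcal A$ to toposes and geometric morphisms. The \emph{weighted bilimit} $\{W,D\}$ classifies the pseudonatural transformations $W\to\Geom[\cG,D(-)]$. We reduce to conical shape as in \cite{DDS}.

Write $fw$ for $W(f)(w)$. Let $I$ have as objects the pairs $(A,w)$ with $w\in W(A)$. Its arrows $(A,w)\to(B,w')$ are the pairs $(f:A\to B,\ m:w'\to fw)$, composed by $(g,n)(f,m)=(gf,\,gm\circ n)$. Put $\cE_{(A,w)}=D(A)$ and $(f,m)^*=D(f)^*$. Let $\Sigma$ consist of the arrows $(f,1)$. Let $\Lambda$ consist of the triples $\big((f,1),(f',W(\mu)_w),D(\mu)\big)$, for all $2$-cells $\mu:f\to f'$ and all $w$.

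\begin{theorem}\label{weighted}
For any choice of sites of definition for the toposes $D(A)$,
\[ \{W,D\}\simeq\Sh(\el\bE^\sharp,J^{\Sigma^\sharp,\Lambda^\sharp}). \]
\end{theorem}

\begin{proof}
By Theorem \ref{all}, we need only identify pseudonatural transformations with admissible cones. A pseudonatural transformation consists of functors $X_A:W(A)\to\Geom[\cG,D(A)]$ and coherent natural isomorphisms $\chi_{f,w}:X_B(fw)\to D(f)X_A(w)$. It gives the cone
\[ x_{(A,w)}=X_A(w),\qquad\theta_{(f,m)}=\chi_{f,w}\circ X_B(m). \]
Conversely, an admissible cone gives $X_A(m)=\theta_{(1,m)}$ and $\chi_{f,w}=\theta_{(f,1)}$. These assignments are mutually inverse, since $(f,m)=(1,m)(f,1)$.

The cone equations for pairs of arrows $(1,m)$ express the functoriality of $X_A$. Those for $(f,1)(1,m)=(1,fm)(f,1)$ express the naturality of $\chi_f$, and those for pairs of arrows $(f,1)$ express its coherence with composition. Together these imply all the cone equations. The constraints $\Sigma$ say that $\chi$ is invertible, and the constraints $\Lambda$ that it is compatible with $2$-cells. Under this correspondence, modifications are exactly the morphisms of cones.
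\end{proof}

\end{document}
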